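\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of uniqueness of symmetric flows]
{A short proof of the uniqueness of symmetric Navier-Stokes flows
in plane exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q30, 76D05}
\keywords{Stationary Navier-Stokes equation, Exterior domain,
Weak-strong uniqueness, Stream function}

\begin{abstract}
Nakatsuka proved that two symmetric weak solutions $u$ and $v$ of the
stationary Navier-Stokes equation in a plane exterior domain coincide if
$u$ obeys the energy inequality and $\sup (|x|+1)|v(x)|$ is small. We give
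a short, self-contained proof. It consists of one inequality comparing $u$
with an arbitrary test field, one cutoff of the stream function of $v$, and
Wirtinger's inequality on circles. The proof uses no regularity of the
boundary, and it shows that the smallness constant can be taken equal to
$1$ in every domain.
\end{abstract}

\maketitle

\section{Introduction}

The steady flow of a viscous incompressible fluid in an exterior domain
$\Omega\subset\mathbb{R}^2$, at rest on the boundary and at infinity, is
governed by
\begin{equation}\label{NS}
\left\{
\begin{alignedat}{2}
-\Delta u+u\cdot\nabla u+\nabla p&=f &\quad&\text{in }\Omega,\\
\operatorname{div}u&=0 &&\text{in }\Omega,\\
u&=0 &&\text{on }\partial\Omega,\\
u(x)&\to0 &&\text{as }|x|\to\infty,
\end{alignedat}
\right.
\end{equation}
with velocity $u=(u_1,u_2)$, pressure $p$ and prescribed force $f$.

Weak solutions in the sense of Leray \cite{L} have a finite Dirichlet
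integral. In two dimensions this does not force $u$ to decay, or even to
stay bounded. Nor does it give a global estimate of the convection term, so
that one weak solution cannot simply be inserted into the equation of
another. This is the obstacle to the usual energy proof of uniqueness.

Symmetry restores some control at infinity. Suppose that
\begin{equation}\label{symdomain}
\Omega\text{ is invariant under the reflections in both coordinate axes},
\end{equation}
and consider velocities such that
\begin{equation}\label{symfield}
\text{each of }u_1,u_2\text{ is odd in }x_1\text{ or odd in }x_2.
\end{equation}
For suitably symmetric data, weak solutions of this kind were constructed
by Galdi \cite{G} and Pileckas-Russo \cite{PR}; see \cite{R,Gu} for central
symmetry. For small data with more symmetry, Yamazaki \cite{Y} found
solutions of order $|x|^{-1}$. Nakatsuka \cite[Theorem 1]{N} then proved the
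following. If $\Omega$ is Lipschitz and satisfies \eqref{symdomain}, there is
$\delta=\delta(\Omega)>0$ such that two weak solutions $u,v$ with the same
symmetry \eqref{symfield} coincide whenever $\|\nabla u\|_2^2\le(f,u)$ and
$(|x|+1)|v|\le\delta$.

Most of the proof in \cite{N} goes into approximating $v$ by test fields
$v_n$ with $(|x|+1)v_n$ converging weakly $*$ in $L^\infty$. This is done in
turn in the plane, in star-shaped domains, in bounded Lipschitz domains and
in $\Omega$, with the help of the Bogovskii operator. The conclusion then
follows Miyakawa's scheme \cite{Mi}. It requires four identities, each
justified by a limit; one of them is the energy equality for $v$, obtained
from a density theorem of Kozono-Sohr \cite{KS}.

The closest later results known to us are the weak-strong uniqueness
theorems of Guillod-Wittwer in the half-plane \cite{GW1} and in the whole
plane \cite{GW2}, and of Calderon-Le-Phan \cite{CLP} in the half-plane.
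They do not contain Nakatsuka's theorem: the domains are different, and
\cite{GW2} requires an additional logarithm of decay. From this line of work
we take the idea of cutting off a stream function, and the mode of
convergence in Proposition \ref{density}; see especially
\cite[Section 2.3]{CLP}. There the growth of a fixed stream function is
estimated and then absorbed by a doubly logarithmic cutoff.

Our aim is to prove Nakatsuka's theorem in a few elementary steps. Three
observations shorten the argument. First, we compare $u$ with an arbitrary
test field $\varphi$ before approximating anything, as in the relative energy
method (compare the dissipative solutions of Lions \cite{Li}). The convection
term then cancels while $\varphi$ is still smooth, and the resulting
inequality \eqref{key} replaces all four identities. Second, passing to the
limit in \eqref{key} needs no uniform bound on $\varphi$. Near the body,
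convergence in $H^1$ is enough, and the definition of the energy space
already provides it. No construction at the boundary is therefore needed.
Third, the stream function of $v$ has bounded oscillation on the annuli
$R<|x|<2R$. We subtract its mean there, as is customary in Caccioppoli
estimates, and an ordinary cutoff suffices. Apart from calculus in Sobolev
spaces, we use only the inequalities of Poincar\'e, Sobolev and Wirtinger.

Section 2 states the theorem. The approximation of $v$ is carried out in
Section 3, and the proof is completed in Section 4.

\section{Main results}

By an exterior domain we mean a domain $\Omega\subset\mathbb{R}^2$ whose
complement is compact and has an interior point. This includes the exterior
Lipschitz domains of \cite{N}. Fields on $\Omega$ are extended by zero, and
$\|\cdot\|_q$ is the norm of $L^q(\mathbb{R}^2)$. The symbol $(\cdot,\cdot)$
stands for the integral of a scalar product, or for a duality pairing. We
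write $B_R=\{|x|<R\}$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Our
conventions for matrices are $(a\otimes b)_{ij}=a_ib_j$ and
$(\nabla z)_{ij}=\partial_iz_j$, with the Euclidean norm, so that
\[
(a\otimes b,\nabla z)=(a\cdot\nabla z,b),\qquad |a\otimes b|=|a||b|.
\]

Let $C^\infty_{0,\sigma}(\Omega)$ be the space of smooth solenoidal fields
with compact support in $\Omega$, and let $V=\dot H^1_{0,\sigma}(\Omega)$ be
its completion in the norm $\|\nabla\cdot\|_2$. We use the Poincar\'e
inequality in the following form: if $B$ is a disc and $E\subset B$ has
positive measure, then
\begin{equation}\label{poincare}
\|g\|_{H^1(B)}\le C(B,E)\|\nabla g\|_{L^2(B)}
\quad\text{for }g\in H^1(B)\text{ with }\int_Eg\,dx=0.
\end{equation}
Taking $E=\mathbb{R}^2\setminus\Omega$ and $B$ large, we see that $V$ embeds
continuously in $H^1_{\mathrm{loc}}(\mathbb{R}^2)$, and hence in
$L^4_{\mathrm{loc}}(\mathbb{R}^2)$. As limits of test fields, the elements
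of $V$ are solenoidal in the whole plane.

\begin{definition}
Let $f$ belong to the dual space $V^*$. A weak solution of \eqref{NS} is a
field $u\in V$ such that
\begin{equation}\label{weak}
(\nabla u,\nabla\varphi)+(u\cdot\nabla u,\varphi)=(f,\varphi)
\quad\text{for all }\varphi\in C^\infty_{0,\sigma}(\Omega).
\end{equation}
We say that a field $u\in V$ has zero circular means if
\begin{equation}\label{means}
\int_0^{2\pi}u(r\cos\theta,r\sin\theta)\,d\theta=0
\quad\text{for almost every }r>0.
\end{equation}
\end{definition}

\begin{remark}\label{symmetry}
Under \eqref{symdomain} and \eqref{symfield}, each component of the zero
extension of $u$ is odd under a reflection that preserves the circles
$|x|=r$. Thus \eqref{means} holds. The symmetric weak solutions of \cite{N}
are therefore weak solutions with zero circular means.
\end{remark}

\begin{theorem}\label{main}
Let $\Omega$ be an exterior domain and $f\in V^*$. Let $u$ and $v$ be weak
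solutions of \eqref{NS} with zero circular means. If
\[
\|\nabla u\|_2^2\le(f,u)
\qquad\text{and}\qquad
(|x|+1)|v(x)|\le1\quad\text{a.e. in }\Omega,
\]
then $u=v$.
\end{theorem}

\begin{remark}
By Remark \ref{symmetry}, Theorem \ref{main} contains \cite[Theorem 1]{N},
with $\delta=1$. The two solutions need not have the same type of symmetry,
and centrally symmetric flows, $u(-x)=-u(x)$, are covered as well. We do not
claim that the constant $1$ is optimal.
\end{remark}

\begin{remark}
The application to the asymptotic behavior in \cite[Corollary 1]{N} likewise
holds with $\delta=1$. Whenever Yamazaki's solution $v$ satisfies
$(|x|+1)|v|\le1$, every symmetric weak solution with the energy inequality
equals $v$, and so is $O(|x|^{-1})$.
\end{remark}

\section{Density property}

The following statement takes the place of the weak $*$ density theorem of
\cite{N}. It involves neither the equation nor the symmetry.

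\begin{proposition}\label{density}
Let $u,v\in V$ satisfy $u/(|x|+1)\in L^2$ and $(|x|+1)|v|\le M$ a.e. Then $v$
lies in the closure of $C^\infty_{0,\sigma}(\Omega)$ with respect to the norm
\[
\|\varphi\|_u:=\|\nabla\varphi\|_2+\|u\otimes\varphi\|_2.
\]
\end{proposition}

\begin{proof}
Fix $\chi\in C_0^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. For
$R\ge1$ so large that $\mathbb{R}^2\setminus\Omega\subset B_R$, put
$\chi_R(x)=\chi(x/R)$ and $A_R=\{R<|x|<2R\}$. Each $\phi\in V$ is solenoidal
in $\mathbb{R}^2$, so there is a unique
$\psi_\phi\in H^2_{\mathrm{loc}}(\mathbb{R}^2)$ with
$\nabla^\perp\psi_\phi=\phi$ and $\int_{A_R}\psi_\phi\,dx=0$. Define a linear
map $T_R$ by
\[
T_R\phi:=\nabla^\perp(\chi_R\psi_\phi)
=\chi_R\phi+\psi_\phi\nabla^\perp\chi_R.
\]

\emph{Step 1: $T_Rv$ lies in the closure.}
Since $\nabla\chi_R$ is supported in $\overline{A_R}\subset\Omega$, the map
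$T_R$ sends $C^\infty_{0,\sigma}(\Omega)$ into itself. For $\phi\in V$,
H\"older's inequality, the embedding $H^1(B_{2R})\subset L^4(B_{2R})$ and
\eqref{poincare}, first with $E=A_R$ and then with
$E=\mathbb{R}^2\setminus\Omega$, give
\[
\|T_R\phi\|_u\le C\|\psi_\phi\|_{H^2(B_{2R})}
\le C\|\phi\|_{H^1(B_{2R})}\le C\|\nabla\phi\|_2.
\]
These constants may depend on $R$, $\Omega$ and $\|u\|_{L^4(B_{2R})}$. By the
definition of $V$ there are $\phi_n\in C^\infty_{0,\sigma}(\Omega)$ with
$\|\nabla(\phi_n-v)\|_2\to0$. Hence $\|T_R\phi_n-T_Rv\|_u\to0$ for fixed $R$.

\emph{Step 2: $T_Rv\to v$ as $R\to\infty$.}
On $A_R$ the function $\psi_v$ has mean zero and
$|\nabla\psi_v|=|v|\le M/R$. Any two points of $A_R$ are joined within $A_R$
by a path of length at most $8R$, so $|\psi_v|\le8M$ there. The difference
\[
T_Rv-v=(\chi_R-1)v+\psi_v\nabla^\perp\chi_R
\]
vanishes in $B_R$. Since $|\nabla^k\chi_R|\le C|x|^{-k}$ for $k=1,2$, it
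satisfies
\[
|T_Rv-v|\le\frac{CM}{|x|},\qquad
|\nabla(T_Rv-v)|\le|\nabla v|+\frac{CM}{|x|^2}
\qquad(|x|>R),
\]
where now $C$ depends only on $\chi$. The functions $|\nabla v|$, $|x|^{-2}$
and $|u|/|x|$ are square integrable on $\{|x|>1\}$. Their $L^2$ norms on
$\{|x|>R\}$ therefore tend to zero, and $\|T_Rv-v\|_u\to0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Condition \eqref{means} enters only through a Hardy inequality. For symmetric
fields it is due to Galdi \cite[Lemma 3.1]{G}. We include the standard proof
by Wirtinger's inequality, which gives the constant $1$.

\begin{lemma}\label{hardy}
If $g\in V$ has zero circular means, then
$\bigl\|g/|x|\bigr\|_2\le\|\nabla g\|_2$.
\end{lemma}

\begin{proof}
For almost every $r$, the restriction of $g$ to the circle $|x|=r$ is an
$H^1$ function of mean zero. By Wirtinger's inequality, that is, by
Parseval's identity,
\[
\int_0^{2\pi}|g|^2\,d\theta\le\int_0^{2\pi}|\partial_\theta g|^2\,d\theta
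\le r^2\int_0^{2\pi}|\nabla g|^2\,d\theta.
\]
Integrate over $(0,\infty)$ with respect to $dr/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $w=u-v$. Let $\varphi\in C^\infty_{0,\sigma}(\Omega)$ be arbitrary and
put $z=u-\varphi\in V$. Subtract \eqref{weak} from the energy inequality.
Since
$(u\cdot\nabla\varphi,\varphi)=\frac12(u,\nabla|\varphi|^2)=0$, we obtain
\[
(\nabla u,\nabla z)\le(f,z)+(u\cdot\nabla u,\varphi)
=(f,z)+(u\otimes\varphi,\nabla z).
\]
After an integration by parts, the equation for $v$ reads
\[
(\nabla v,\nabla\phi)=(f,\phi)+(v\otimes v,\nabla\phi)
\quad\text{for all }\phi\in C^\infty_{0,\sigma}(\Omega).
\]
As $|v\otimes v|\le(|x|+1)^{-2}\in L^2$, this extends by continuity to all
$\phi\in V$. Taking $\phi=z$ and subtracting, we find
\begin{equation}\label{key}
\bigl(\nabla w,\nabla(u-\varphi)\bigr)
\le\bigl(u\otimes\varphi-v\otimes v,\nabla(u-\varphi)\bigr)
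\quad\text{for all }\varphi\in C^\infty_{0,\sigma}(\Omega).
\end{equation}

By Lemma \ref{hardy} we have $u/(|x|+1)\in L^2$. Proposition \ref{density}
thus provides $\varphi_n\in C^\infty_{0,\sigma}(\Omega)$ such that
\[
\nabla(u-\varphi_n)\to\nabla w,\qquad
u\otimes\varphi_n-v\otimes v\to w\otimes v\qquad\text{in }L^2.
\]
Passing to the limit in \eqref{key} gives
\[
\|\nabla w\|_2^2\le(w\otimes v,\nabla w)
\le\Bigl\|\frac{w}{|x|+1}\Bigr\|_2\|\nabla w\|_2.
\]
The field $w$ has zero circular means. If $w\ne0$, we may divide by
$\|\nabla w\|_2$ and apply Lemma \ref{hardy} to get
\[
\|\nabla w\|_2\le\Bigl\|\frac{w}{|x|+1}\Bigr\|_2
<\Bigl\|\frac{w}{|x|}\Bigr\|_2\le\|\nabla w\|_2,
\]
which is impossible. Hence $u=v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLP}
A. D. Calderon, V. Le and T. Phan,
\emph{On stationary Navier-Stokes equations in the upper-half plane},
arXiv:2306.00319.

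\bibitem{G}
G. P. Galdi,
\emph{Stationary Navier-Stokes problem in a two-dimensional exterior domain},
Handbook of Differential Equations: Stationary Partial Differential
Equations, Vol. I, North-Holland, Amsterdam, 2004, 71--155.

\bibitem{Gu}
J. Guillod,
\emph{Steady solutions of the Navier-Stokes equations in the plane},
arXiv:1511.03938.

\bibitem{GW1}
J. Guillod and P. Wittwer,
\emph{On the stationary Navier-Stokes equations in the half-plane},
arXiv:1506.05657.

\bibitem{GW2}
J. Guillod and P. Wittwer,
\emph{Existence and uniqueness of steady weak solutions to the Navier-Stokes
equations in $\mathbb{R}^2$},
Proc. Amer. Math. Soc. \textbf{146} (2018), 4429--4445.

\bibitem{KS}
H. Kozono and H. Sohr,
\emph{Density properties for solenoidal vector fields, with applications to
the Navier-Stokes equations in exterior domains},
J. Math. Soc. Japan \textbf{44} (1992), 307--330.

\bibitem{L}
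J. Leray,
\emph{\'Etude de diverses \'equations int\'egrales non lin\'eaires et de
quelques probl\`emes que pose l'hydrodynamique},
J. Math. Pures Appl. \textbf{12} (1933), 1--82.

\bibitem{Li}
P.-L. Lions,
\emph{Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models},
Oxford University Press, 1996.

\bibitem{Mi}
T. Miyakawa,
\emph{On uniqueness of steady Navier-Stokes flows in an exterior domain},
Adv. Math. Sci. Appl. \textbf{5} (1995), 411--420.

\bibitem{N}
T. Nakatsuka,
\emph{On uniqueness of symmetric Navier-Stokes flows around a body in the
plane},
Adv. Differential Equations \textbf{20} (2015), 193--212.
Numbering as in arXiv:1310.5506.

\bibitem{PR}
K. Pileckas and R. Russo,
\emph{On the existence of vanishing at infinity symmetric solutions to the
plane stationary exterior Navier-Stokes problem},
Math. Ann. \textbf{352} (2012), 643--658.

\bibitem{R}
A. Russo,
\emph{On the existence of D-solutions of the steady-state Navier-Stokes
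equations in plane exterior domains},
arXiv:1101.1243.

\bibitem{Y}
M. Yamazaki,
\emph{Unique existence of stationary solutions to the two-dimensional
Navier-Stokes equations on exterior domains},
Mathematical Analysis on the Navier-Stokes Equations and Related Topics,
Past and Future, GAKUTO Internat. Ser. Math. Sci. Appl. \textbf{35},
Gakk\=otosho, Tokyo, 2011, 220--241.

\end{thebibliography}

\end{document}
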